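# Large Deviation Principles for Quasilinear Stochastic PDEs with Measurable Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle in the energy norm for quasilinear stochastic PDEs with one or two obstacles that are only measurable. The domain is any open set, the operator has $p$-growth for any $1<p<\infty$, and the noise coefficient may be unbounded and depend on the gradient. For one obstacle, our condition on the obstacle is necessary for a solution to exist. We also obtain Freidlin–Wentzell bounds with no loss in the exponent, on neighbourhoods that shrink with the noise.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a nonempty open set and let $B^1,B^2,\dots$ be independent Brownian motions. We study the obstacle problem

$$
\begin{aligned}
dU^\varepsilon={}&\big[\operatorname{div}a(t,x,U^\varepsilon,\nabla U^\varepsilon)+f(t,x,U^\varepsilon,\nabla U^\varepsilon)\big]dt\\
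&+\sqrt\varepsilon\sum_{j\ge1}h_j(t,x,U^\varepsilon,\nabla U^\varepsilon)\,dB^j_t+R^\varepsilon(dt,dx),\\
L_1\le{}& U^\varepsilon\le L_2,\qquad U^\varepsilon(0)=\Phi,
\end{aligned}\tag{1.1}
$$

with zero boundary values. The reaction $R^\varepsilon$ keeps the solution between the obstacles. The one-obstacle problem is the case $L_2=+\infty$.

For regular obstacles and Lipschitz coefficients, well-posedness is due to Matoussi and Stoica [MS] and to Denis, Matoussi and Zhang [DMZ1, DMZ2]. Deterministic problems with measurable obstacles were treated in [MP, KR].

Matoussi, Sabbagh and Zhang [MSZ] proved a large deviation principle (LDP) for one obstacle on $\mathbb R^d$. They assume that $\partial_tL_1$, $\nabla L_1$ and $\Delta L_1$ lie in $L^2\cap L^\infty$, and that $|h|$ is dominated by a fixed function in $L^2\cap L^\infty$. The latter excludes both linear multiplicative noise and transport noise.

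Tahraoui [T] treated T-monotone operators on bounded Lipschitz domains, with $p>\max(1,2d/(d+2))$. His obstacle has Sobolev regularity and satisfies an order condition. His noise coefficient is Lipschitz in $L^2$ and vanishes on the obstacle. For the $p$-Laplacian, his LDP includes the gradient norm only when $p\ge2$.

Other equations with reflection are studied in [XZ] (space-time white noise) and [LZ] (first-order conservation laws). Without obstacles, gradient noise on unbounded domains is covered by Theewis and Veraar [TV].

Our main result, Theorem 5.1, contains the LDP of [MSZ] and extends it in four directions.

1. The obstacle needs no regularity. It only has to lie below a function of the natural parabolic energy space, and this condition is necessary for solvability.
2. The noise may be unbounded and of transport type, $D$ is arbitrary, and every $p\in(1,\infty)$ is allowed. The topology always includes the $L^p$ norm of the gradient.
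3. There may be two obstacles, and they may touch.
4. The estimates are non-asymptotic. For $p=2$, with $I$ the rate function and $I(\phi)\le s$, they read
$$
P\big(\operatorname{dist}(U^\varepsilon,\{I\le s\})\ge C_s\sqrt\varepsilon\big)\le e^{-s/\varepsilon},\qquad
P\big(\operatorname{dist}(U^\varepsilon,\phi)<C_s\sqrt\varepsilon\big)\ge\tfrac14e^{-I(\phi)/\varepsilon}.
$$

Our coefficients are local and satisfy a quantitative monotonicity condition, so we do not cover all the abstract operators allowed in [T].

In this generality solutions can jump in time, and we construct them as lower envelopes of supersolutions. The main difficulty is then the continuity of the skeleton equation under weak convergence of the controls. Earlier proofs use uniform convergence of the penalization [MSZ], Lewy–Stampacchia inequalities [T], or a bound on the mass of the reaction [LZ]. Our proof of continuity uses no estimate on the reaction. It rests on the observation that the squared *distance between two skeleton solutions* has bounded variation in time.

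Section 2 constructs the solutions. Section 3 gives a quantitative form of the criterion of [MSZ]. Section 4 treats the skeleton equations, and Section 5 proves the main theorem.

## 2. The framework

### 2.1. Obstacle problems

Fix $1<p<\infty$ and put $p'=p/(p-1)$, $q=\max(p,2)$ and $Q=(0,T)\times D$. Let $H=L^2(D)$, with norm $\|\cdot\|$. We write $(\cdot,\cdot)$ for the integral of a product over $D$. Let $V$ be the completion of $C_c^\infty(D)$ for the norm $\|u\|+\|\nabla u\|_{L^p}$. The state space is

$$
\mathcal E=L^\infty(0,T;H)\cap L^p(0,T;V),\qquad
\|u\|_{\mathcal E}=\operatorname*{ess\,sup}_t\|u_t\|+\|\nabla u\|_{L^p(Q)}.
$$

This norm, extended by $+\infty$, is lower semicontinuous on $L^2(Q)$.

We use the augmented filtration generated by $B=(B^j)$. Let $\mathcal H$ be the space of predictable processes with paths in $\mathcal E$ such that
$$E\Big[\operatorname*{ess\,sup}_t\|u_t\|^2+\|\nabla u\|^p_{L^p(Q)}\Big]<\infty.$$
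Set $K=L^2(0,T;\ell^2)$ and $S_N=\{k\in K:\|k\|_K^2\le N\}$. Let $\tilde S_N$ be the set of predictable processes with paths in $S_N$.

For $z,z'\in\mathbb R^d$ define $\Psi(z,z')=|z-z'|^q(|z|+|z'|)^{p-q}$, with $\Psi(0,0)=0$. Considering separately the cases $|z-z'|\le|z'|$ and $|z-z'|>|z'|$ gives

$$|z-z'|^p\le3\Psi(z,z')+|z'|^p.\tag{2.1}$$

For vector fields $z,z'$ and any measure $\mu$, Hölder's inequality gives

$$\|z-z'\|_{L^p(\mu)}^q\le\big\||z|+|z'|\big\|_{L^p(\mu)}^{q-p}\int\Psi(z,z')\,d\mu.\tag{2.2}$$

**Assumption 2.1.** We have $\Phi\in H$. The functions $a,f,h$ map $Q\times\mathbb R\times\mathbb R^d$ into $\mathbb R^d,\mathbb R,\ell^2$ respectively. They are measurable in $(t,x)$ and continuous in $(y,z)$. There are $c,\theta>0$ and $\kappa\in L^1(Q)$ such that the following hold.

(i) $|a|^{p'}+|f|^2+|h|^2\le\kappa(t,x)+c(y^2+|z|^p)$.

(ii) With a hat denoting the difference of the values at $(y,z)$ and $(y',z')$,
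$$2\hat a\cdot\hat z-2\hat f\hat y+c\hat y^2\ge\theta\big(\Psi(z,z')+|\hat h|^2\big).$$

(iii) The obstacles $L_1,L_2:Q\to[-\infty,\infty]$ are measurable, and $L_1\le v\le L_2$ a.e. for some $v\in\mathcal E$ satisfying
$$\partial_tv=\operatorname{div}F^0+\phi^0,\qquad F^0\in L^{p'}(Q),\quad\phi^0\in L^2(Q).$$

Let $r$ be an upper bound for $\|\Phi\|+\|v\|_{\mathcal E}+\|F^0\|_{L^{p'}}+\|\phi^0\|_{L^2}$. Unless stated otherwise, constants depend only on $p,T,c,\theta,\|\kappa\|_{L^1},r$ and the bound $N$ on the controls. We write $a(u)$ for $a(t,x,u,\nabla u)$, and similarly for $f$ and $h$.

Throughout, $0\le\varepsilon\le\varepsilon_0:=\theta/4$. For a control $k$, put $\lambda_t=c+1+2|k_t|^2/\theta$. By (ii) and Young's inequality,

$$
-2\hat a\cdot\hat z+2(\hat f+\hat h\cdot k_t)\hat y+2\varepsilon|\hat h|^2\le-\theta\Psi(z,z')+(\lambda_t-1)\hat y^2.\tag{2.3}
$$

**Remark 2.1.** After time reversal, [MSZ] concerns $p=2$, $D=\mathbb R^d$ and $a=\frac12z+g$. There $f,g,h$ are Lipschitz, and the constants of $g$ and $h$ in $z$ are $\alpha$ and $\beta$. Condition (i) needs only square integrability of the coefficients at $(y,z)=0$. Condition (ii) holds for $\alpha<\frac12$ and any $\beta$: take $\theta(1+2\beta^2)<1-2\alpha$ and $c$ large. The obstacle of [MSZ], which lies below $\Phi$ at the initial time, satisfies (iii) with $v=L_1^+$.

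For general $p$, one may take $a=|z|^{p-2}z$, with $f,h$ Lipschitz in $(y,|z|^{(p-2)/2}z)$ and square integrable at $(y,z)=0$. With $L_2=+\infty$, the obstacle $L_1$ may be the indicator of any measurable subset of $(0,T)\times D'$, where $D'\Subset D$.

A predictable triple $(F,\phi,G)$ is called *admissible* if
$$F\in L^{p'}(\Omega\times Q),\qquad\phi\in L^2(\Omega;L^1(0,T;H)),\qquad G\in L^2(\Omega\times Q;\ell^2).$$
Put $M=\int_0^\cdot G\,dB$. We say that $dw\ge(\operatorname{div}F+\phi)dt+G\,dB$ with initial value $\xi\in H$ if, almost surely,

$$
-\int_0^T(w-M,\partial_t\varphi)\,dt-(\xi,\varphi_0)+\int_0^T\big[(F,\nabla\varphi)-(\phi,\varphi)\big]dt\ge0\tag{2.4}
$$

for all $0\le\varphi\in C_c^\infty([0,T)\times D)$. It suffices to check countably many $\varphi$. The relations $\le$ and $=$ are defined in the same way.

We use the Itô formula of [GS] for the spaces $V$ and $H$. If equality holds in (2.4) and $w$ is predictable with paths in $\mathcal E$, then $w$ has an $H$-continuous version, and

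$$d\|w\|^2=\big[-2(F,\nabla w)+2(\phi,w)+\|G\|^2\big]dt+2(w,G\,dB).\tag{2.5}$$

For this formula the space-time norms of $F,\phi,G$ need only be finite almost surely.

To treat (1.1) and its skeleton together, fix $k\in K$ and consider

$$du=\big[\operatorname{div}a(u)+f(u)+h(u)\cdot k+\rho\big]dt+\sqrt\varepsilon\,h(u)\,dB,\qquad u_0=\Phi.\tag{2.6}$$

**Definition 2.1.** A process $w\in\mathcal H$ is a *supersolution* if $w\ge L_1$ a.e. and $w$ satisfies (2.6) with $\ge$, for some predictable $\rho\in L^2(\Omega\times Q)$ that is nonpositive and vanishes on $\{w<L_2\}$. A process $u\in\mathcal H$ is the *solution* of the obstacle problem if it is the greatest lower bound of the supersolutions for the a.e. order.

The solution is unique by definition. We denote it by $U^\varepsilon$ when $k=0$, and by $u^k$ when $\varepsilon=0$.

**Theorem 2.1.**

(a) *Under Assumption 2.1 the solution exists and satisfies $L_1\le u\le L_2$. If $L_2=+\infty$, it is itself a supersolution. It then solves the equation with a nonnegative Radon measure as reaction, and is the smallest process in $\mathcal H$ above $L_1$ that does so.*

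(b) *Assume (i), (ii) and $L_2=+\infty$. If a supersolution exists for $k=0$ and some $\varepsilon$, then (iii) holds.*

(c) *In the setting of [MSZ], $U^\varepsilon$ and $u^k$ are the solutions considered there.*

(d) *Under Assumption 2.1, let $\bar u\in\mathcal H$ lie between the obstacles and solve (2.6) with $\rho$ replaced by $R=\operatorname{div}F+\phi$, where $F\in L^{p'}(\Omega\times Q)$ and $\phi\in L^2(\Omega\times Q)$ are predictable. Suppose that $E\int_0^t\langle R,y-\bar u\rangle ds\ge0$ for every $t$ and every $y\in\mathcal H$ between the obstacles. Then $\bar u=u$.*

**Remark 2.2.** For one obstacle, Definition 2.1 is a stochastic version of the minimal solution of Mignot and Puel [MP]. One could instead use the upper envelope of subsolutions. Changing signs shows that Theorem 5.1 holds for that notion too. The two envelopes agree in the situation of (d), which is the notion of solution used in [T]. We do not prove that they agree for every pair of measurable obstacles.

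### 2.2. Penalized equations

For $n,m\ge1$ let
$$\pi_{n,m}(y)=n(L_1-y)^+-m(y-L_2)^+.$$
This function is nonincreasing and Lipschitz in $y$, and it vanishes at $y=v$. The *penalized equation* is (2.6) with $\rho=\pi_{n,m}(u)$.

**Lemma 2.1.** *On any filtered probability space, let $u$ be a solution of the penalized equation with paths in $\mathcal E$ and control $k\in\tilde S_N$. Then*

$$
E\Big[\sup_t\|u_t\|^2+\|\nabla u\|_{L^p(Q)}^p+n\|(L_1-u)^+\|_{L^2(Q)}^2+m\|(u-L_2)^+\|_{L^2(Q)}^2\Big]\le C.\tag{2.7}
$$

**Proof.** Put $w=u-v$ and $\Pi=n\|(L_1-u)^+\|^2+m\|(u-L_2)^+\|^2$. Since $L_1\le v\le L_2$, we have $(\pi_{n,m}(u),w)\le-\Pi$. By (2.5) and (2.3), the drift of $\|w\|^2$ is at most

$$
\begin{aligned}
&-\theta\int_D\Psi(\nabla u,\nabla v)-2\Pi+\lambda\|w\|^2-2(a(v)-F^0,\nabla w)\\
&\qquad+2(f(v)+h(v)\cdot k-\phi^0,w)+2\varepsilon\|h(v)\|^2 .
\end{aligned}
$$

Using (2.1), (i) and Young's inequality, we obtain

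$$
d\|w\|^2+\Big[\frac\theta6\|\nabla w\|_{L^p}^p+2\Pi\Big]dt\le\big[C(1+|k|^2)\|w\|^2+b_t\big]dt+2\sqrt\varepsilon(w,h(u)dB),
$$

where $b\ge0$ is deterministic and $\int_0^Tb\le C$. Multiply by $\exp(-C\int_0^t(1+|k|^2))$, which is bounded below. Localizing and taking expectations gives (2.7) with the supremum outside the expectation. Hence $E\|h(u)\|_{L^2(Q)}^2\le C$. The Burkholder–Davis–Gundy inequality, again after localization, gives the bound on the supremum. ∎

**Lemma 2.2.** *For $k\in K$, the penalized equation has a unique solution $u_{n,m}\in\mathcal H$. The same is true of*
$$dz=\operatorname{div}(|\nabla z|^{p-2}\nabla z)\,dt+G\,dB,\qquad z_0=0,$$
*for predictable $G\in L^2(\Omega\times Q;\ell^2)$.*

**Proof.** We use the classical monotonicity method; see [LR, Chapter 4]. The second equation has the form of the first with a random additive $h$, and this randomness plays no role below. Uniqueness follows from (2.5), (2.3) and Gronwall's lemma.

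Choose an $H$-orthonormal sequence in $C_c^\infty(D)$ whose span is dense in $V$. The Galerkin systems have continuous coefficients satisfying one-sided Lipschitz and growth bounds that are integrable in time. They therefore have global solutions $u^i$ [LR, Theorem 3.1.1].

Repeat the proof of Lemma 2.1 with $0$ in place of $v$, using $\pi_{n,m}(y)y\le(n+m)|v||y|$. This bounds $u^i$ in $\mathcal H$, uniformly in $i$. Along a subsequence,

- $u^i\rightharpoonup u$ in $L^2(\lambda_t\,dP\,dt\,dx)$ and $\nabla u^i\rightharpoonup\nabla u$ in $L^p$;
- $a(u^i)\rightharpoonup F$ in $L^{p'}$;
- $f(u^i)+\pi_{n,m}(u^i)\rightharpoonup\phi$ and $h(u^i)\rightharpoonup G$ in $L^2$.

By convexity and lower semicontinuity, $u\in\mathcal H$. Passing to the limit in the Galerkin equations gives
$$du=(\operatorname{div}F+\phi+G\cdot k)dt+\sqrt\varepsilon\,G\,dB,\qquad u_0=\Phi,$$
and also $u^i_T\rightharpoonup u_T$ in $L^2(\Omega;H)$.

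Put $e_t=\exp(-\int_0^t\lambda)$ and consider the quadratic form

$$
J(w,F,\phi,G)=E\int_0^Te_t\big[-2(F,\nabla w)+2(\phi,w)+\varepsilon\|G\|^2-\lambda\|w\|^2\big]dt.
$$

Write
$$Y(w)=\big(w,a(w),f(w)+\pi_{n,m}(w)+h(w)\cdot k,h(w)\big),\qquad X=(u,F,\phi+G\cdot k,G).$$
Itô's formula gives $J(Y(u^i))=e_TE\|u^i_T\|^2-\|u^i_0\|^2$ and $J(X)=e_TE\|u_T\|^2-\|\Phi\|^2$. Hence $\liminf J(Y(u^i))\ge J(X)$. The cross terms between $Y(u^i)$ and $Y(u)$ converge, so
$$\liminf_iJ\big(Y(u^i)-Y(u)\big)\ge J\big(X-Y(u)\big)\ge0.$$
The last inequality holds because the first component of $X-Y(u)$ is zero. On the other hand, (2.3) gives
$$J\big(Y(u^i)-Y(u)\big)\le-e_TE\int_Q\big[\theta\Psi(\nabla u^i,\nabla u)+|u^i-u|^2\big].$$
By (2.2), $u^i\to u$ in $L^2$ and $\nabla u^i\to\nabla u$ in $L^p$. Continuity of the coefficients now yields $X=Y(u)$. ∎

### 2.3. Comparison

**Lemma 2.3.** *Let $w\in\mathcal H$ satisfy $dw\le(\operatorname{div}F+\phi)dt+G\,dB$ with initial value $0$, for an admissible triple. Take either $\zeta=1$ and $\delta=\infty$, or $0\le\zeta\in C_c^\infty(D)$ and $0<\delta<\infty$. Define $j$ by $j(0)=j'(0)=0$ and $j''=1_{(0,\delta)}$. Then, for a.e. $t$,*

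$$
E\int_D\zeta j(w_t)\le E\int_0^t\!\!\int_D\Big[\zeta j''(w)\big(\tfrac12|G|^2-F\cdot\nabla w\big)+j'(w)\big(\zeta\phi-F\cdot\nabla\zeta\big)\Big].\tag{2.8}
$$

**Proof.** By dominated convergence it suffices to treat continuous $j''$ with $0\le j''\le1_{(0,\delta)}$.

Suppose first that $G$ is a finite sum of terms $\gamma(t,\omega)\psi(x)$, with $\gamma$ bounded and predictable and $\psi\in C_c^\infty(D)$. Then $M=\int G\,dB$ belongs to $\mathcal H$. Put $y=w-M$, and extend $y,F,\phi$ by zero to negative times. Then $\partial_ty\le\operatorname{div}F+\phi$ as distributions on $(-\infty,T)\times D$.

Convolve in time with a nonnegative mollifier supported in $(0,\sigma)$. The resulting process $y^\sigma$ is adapted, smooth in time with values in $V$, and zero at time $0$. It satisfies
$$(\partial_ty_t^\sigma,\psi)\le-(F_t^\sigma,\nabla\psi)+(\phi_t^\sigma,\psi)$$
for nonnegative test functions $\psi$, and hence for all $0\le\psi\in V$.

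For a.e. $x$, apply the scalar Itô formula to $j(w^\sigma_t(x))$, where $w^\sigma=y^\sigma+M$. Take expectations, integrate against $\zeta$, and use the last inequality with $\psi=\zeta j'(w_t^\sigma)$. This gives (2.8) for $(w^\sigma,F^\sigma,\phi^\sigma,G)$.

As $\sigma\to0$, we have $w^\sigma\to w$ in $L^2$, $\nabla w^\sigma\to\nabla w$ in $L^p$, and $(F^\sigma,\phi^\sigma)\to(F,\phi)$ in the admissible norms. Moreover,
$$\sup_t\|w_t^\sigma\|\le\operatorname*{ess\,sup}_t\|w_t\|+2\sup_t\|M_t\|\in L^2(\Omega).$$
We may therefore pass to the limit along an a.e. convergent subsequence.

For general $G$, choose $G^i\to G$ in $L^2$ of the form above. Let $z^i$ solve the second equation of Lemma 2.2 with noise $G-G^i$. By (2.5) and the Burkholder–Davis–Gundy inequality,
$$E\Big[\sup_t\|z_t^i\|^2+\|\nabla z^i\|_{L^p(Q)}^p\Big]\to0.$$
Apply the first case to $w-z^i$, whose triple is $(F-|\nabla z^i|^{p-2}\nabla z^i,\phi,G^i)$, and let $i\to\infty$ in the same way. ∎

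**Lemma 2.4.** *Let $u,w\in\mathcal H$ satisfy (2.6) with $\le$ and $\ge$ respectively, with predictable sources $\rho_1,\rho_2\in L^2(\Omega\times Q)$. Then*
$$E\|(u-w)^+\|_{L^2(Q)}^2\le C\,E\int_Q(\rho_1-\rho_2)^+(u-w)^+.$$

**Proof.** Apply Lemma 2.3 to $y=u-w$ with $\zeta=1$. By (2.3),
$$E\|y_t^+\|^2\le\int_0^t\lambda_sE\|y_s^+\|^2ds+2E\int_Q(\rho_1-\rho_2)^+y^+.$$
Gronwall's lemma concludes the proof. ∎

### 2.4. Proof of Theorem 2.1

**(a)** By Lemma 2.4, $u_{n,m}$ is nondecreasing in $n$ and nonincreasing in $m$. By (2.7), the limits

$$u_m=\lim_{n\to\infty}u_{n,m},\qquad u=\lim_{m\to\infty}u_m\tag{2.9}$$

exist in $L^2(\Omega\times Q)$, and almost surely in $L^2(Q)$. The gradients converge weakly in $L^p(\Omega\times Q)$. Fatou's lemma and (2.7) show that $u_m,u\in\mathcal H$, that $u_m\ge L_1$, and that $L_1\le u\le L_2$.

We show that $u_m$ is a supersolution, using the truncation method of Boccardo and Murat [BM]. Fix $m$ and $0\le\zeta\in C_c^\infty(D)$. In this step constants may depend on both. Testing the penalized equation with $\zeta$ and using (2.7) bounds $E\int_Q\zeta\,n(L_1-u_{n,m})^+$. Thus
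$$\sup_nE\int_Q\zeta\,|\pi_{n,m}(u_{n,m})|\le C.$$

For $n'>n$, apply (2.8) to $w=u_{n',m}-u_{n,m}\ge0$ with $\delta\le1$. Since $0\le j'\le\delta$, the terms containing $j'$ contribute at most $C\delta$. On $\{0<w<\delta\}$, condition (ii) gives
$$\varepsilon|\hat h|^2-2\hat a\cdot\nabla w\le-\theta\Psi+c\delta^2+2\delta|\hat f|.$$
Also $\nabla w=0$ a.e. on $\{w=0\}$. Letting $t\uparrow T$, we obtain
$$E\int_Q\zeta\,1_{\{w<\delta\}}\Psi(\nabla u_{n',m},\nabla u_{n,m})\le C\delta.$$
Use (2.2) on $\{w<\delta\}$, and the inequalities of Hölder and Chebyshev on its complement. This gives
$$E\int_Q\zeta|\nabla w|\le C\delta^{1/q}+C\big(\delta^{-2}E\|w\|^2_{L^2(Q)}\big)^{1/p'}.$$

The gradients are therefore Cauchy in $L^1$, locally in $x$, and a subsequence converges a.e. to $\nabla u_m$. By (i), $a(u_{n,m})\rightharpoonup a(u_m)$ in $L^{p'}$ along this subsequence, and likewise for $f$ and $h$ in $L^2$. Drop the nonnegative term $n(L_1-u_{n,m})^+$ and pass to the weak limit in (2.4). This shows that $u_m$ is a supersolution with $\rho=-m(u_m-L_2)^+$.

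Now let $w$ be any supersolution, with source $\rho$. On $\{u_{n,m}>w\}$ we have $u_{n,m}>L_1$, so $\pi_{n,m}(u_{n,m})\le0$ there. Where $\rho\ne0$ we have $w\ge L_2$. Lemma 2.4 and (2.7) give
$$E\|(u_{n,m}-w)^+\|_{L^2(Q)}^2\le CE\int_Q|\rho|(u_{n,m}-L_2)^+\le Cm^{-1/2}\|\rho\|_{L^2(\Omega\times Q)}.$$
Hence $u\le w$. Since $u=\inf_mu_m$, it is the greatest lower bound of the supersolutions. If $L_2=+\infty$, then $u=u_m$ for every $m$, and the nonnegative distribution in (2.4) is a Radon measure.

**(b)** We use a time reversal argument from parabolic capacity theory [P, DPP]. Let $w$ be a supersolution and put $y_t=Ew_{T-t}$. Then $y\in\mathcal E$, and $\partial_ty\le\operatorname{div}F+\phi$ in $Q$ for some $F\in L^{p'}(Q)$ and $\phi\in L^2(Q)$.

Let $\xi$ be a weak limit point in $H$ of $\sigma^{-1}\int_0^\sigma y_t\,dt$ as $\sigma\to0$. Multiplying test functions by $\min(t/\sigma,1)$ shows that the differential inequality holds with initial value $\xi$. By Lemma 2.2 without obstacles, there is a solution of
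$$\partial_t\tilde v=\operatorname{div}\big(|\nabla\tilde v|^{p-2}\nabla\tilde v-|\nabla y|^{p-2}\nabla y+F\big)+\phi,\qquad\tilde v_0=\xi.$$
The function $y$ satisfies this equation with $\le$, so $y\le\tilde v$ by Lemma 2.4. Then $v_t=\tilde v_{T-t}$ satisfies (iii).

**(c)** Let $\bar u$ be the solution in the sense of [MSZ, DMZ1]. It is a supersolution, so $u\le\bar u$.

It also solves the linear obstacle problem obtained by freezing $f,g,h$ at $\bar u$. By the construction in [DMZ1, Section 5], the solution of that linear problem is the increasing limit of its penalizations $\bar u_n$, which are bounded in $\mathcal H$.

Apply Lemma 2.3 to $y_n=\bar u_n-u$. The penalty vanishes on $\{y_n>0\}$. With hats denoting differences between $\bar u$ and $u$, we get
$$
E\|y_n^+(t)\|^2\le E\int_0^t\Big[-\|\nabla y_n^+\|^2-2(\hat g,\nabla y_n^+)+2(\hat f+\hat h\cdot k,y_n^+)+\varepsilon\|1_{\{\bar u>u\}}\hat h\|^2\Big]ds.
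$$
By weak lower semicontinuity, the same inequality holds for $(\bar u-u)^+$. Now (2.3) and Gronwall's lemma give $\bar u\le u$.

**(d)** Put $w=u_{n,m}-\bar u$. Since $\pi_{n,m}(\bar u)=0$, (2.5) and (2.3) give
$$E\|w_t\|^2\le\int_0^t\lambda_sE\|w_s\|^2ds-2E\int_0^t\langle R,w\rangle ds.$$
Under the limits (2.9), the last term tends to $-2E\int_0^t\langle R,u-\bar u\rangle ds\le0$. Gronwall's lemma gives $u=\bar u$. ∎

## 3. A quantitative condition for LDP

Solutions may jump when the obstacle does, and $\mathcal E$ is not separable. We therefore state the LDP with inner and outer probabilities $P_*$ and $P^*$. For measurable events, both equal $P$.

**Definition 3.1.** A *rate function* is a map $I:\mathcal E\to[0,\infty]$ with compact level sets. A family $X^\varepsilon$ satisfies the LDP with rate function $I$ if, for every open set $O$ and every closed set $A$,
$$
\liminf_{\varepsilon\to0}\varepsilon\log P_*(X^\varepsilon\in O)\ge-\inf_OI,\qquad
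\limsup_{\varepsilon\to0}\varepsilon\log P^*(X^\varepsilon\in A)\le-\inf_AI.
$$

For $\varepsilon>0$ and $k\in\tilde S_N$, define
$$
\frac{dP^k}{dP}=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^Tk\,dB-\frac{\|k\|_K^2}{2\varepsilon}\Big),\qquad B^k=B-\frac1{\sqrt\varepsilon}\int_0^\cdot k_t\,dt.
$$
By Girsanov's theorem, $P^k$ is a probability equivalent to $P$, and $B^k$ is a Brownian motion under $P^k$.

The criterion of [MSZ, Theorem 3.2], which builds on [BD], compares the controlled process with the skeleton driven by the same control. The next theorem uses this comparison at a fixed $\varepsilon$. Its proof stops Föllmer's drift [F, Le] at a prescribed energy. A related time change of conditional probabilities appears in Eldan's work [E].

**Theorem 3.1.** *Let $\Gamma:K\to\mathcal E$ be continuous. Let $X:\Omega\to\mathcal E$ be such that $\|X-\phi\|_{\mathcal E}$ is $\mathcal F_T$-measurable for every $\phi\in\mathcal E$. Fix $\varepsilon,s,\delta>0$, and suppose that*
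$$P^k\big(\|X-\Gamma(k)\|_{\mathcal E}\ge\delta\big)\le\tfrac14\qquad\text{for all }k\in\tilde S_{2s}.\tag{3.1}$$
*Then*
$$P\big(\operatorname{dist}(X,\Gamma(S_{2s}))\ge\delta\big)\le e^{-s/\varepsilon},$$
*and, for every $k\in S_{2s}$,*
$$P\big(\|X-\Gamma(k)\|_{\mathcal E}<\delta\big)\ge\tfrac14e^{-\|k\|_K^2/(2\varepsilon)}.$$

**Proof.** All these events are measurable, because $K$ is separable and $\Gamma$ is continuous.

For deterministic $k$, the event $\{\int_0^Tk\,dB^k\le0\}$ has $P^k$-probability at least $\frac12$. On this event, $dP/dP^k\ge e^{-\|k\|_K^2/(2\varepsilon)}$. By (3.1), its intersection with $\{\|X-\Gamma(k)\|_{\mathcal E}<\delta\}$ has $P^k$-probability at least $\frac14$. This proves the lower bound.

For the upper bound, put $A=\{\operatorname{dist}(X,\Gamma(S_{2s}))\ge\delta\}$ and $b=s/\varepsilon$. Suppose that $P(A)>e^{-b}$. By martingale representation,
$$Z_t:=P(A\mid\mathcal F_t)=P(A)+\int_0^t\sigma\,dB.$$
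Set
$$
\gamma=1_{\{Z>0\}}\frac\sigma Z,\qquad\tau=T\wedge\inf\Big\{t:\int_0^t|\gamma|^2\ge2b\Big\},\qquad k=\sqrt\varepsilon\,\gamma1_{[0,\tau]}.
$$
The martingale $Z$ is continuous and is absorbed at zero. Hence $dZ=Z\gamma\,dB$, and $t\mapsto\int_0^t|\gamma|^2$ is continuous with values in $[0,\infty]$. It follows that $k\in\tilde S_{2s}$ and
$$Z_\tau=P(A)\exp\big(M_T+\tfrac12\langle M\rangle_T\big)>0,\qquad M_t=\int_0^{t\wedge\tau}\gamma\,dB^k.$$

On $\{\tau<T\}$ we have $\langle M\rangle_T=2b$ and $Z_\tau\le1$, so $M_T\le0$. By the Dambis–Dubins–Schwarz theorem under $P^k$, we can write $M_t=W_{\langle M\rangle_t}$ for a Brownian motion $W$ on an extension of the space. Therefore
$$P^k(\tau<T)\le P^k(W_{2b}\le0)=\tfrac12.$$
On $\{\tau=T\}$ we have $1_A=Z_T>0$. Thus $P^k(A)\ge\frac12$. But $A\subset\{\|X-\Gamma(k)\|_{\mathcal E}\ge\delta\}$, which contradicts (3.1). ∎

## 4. Skeleton equations

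In this section $\varepsilon=0$ and the controls are deterministic. We show that $k\mapsto u^k$ turns weak convergence into convergence in $\mathcal E$.

The penalized solutions $u^k_{n,m}$ are continuous in $H$, so their ordering holds at every time. We use the version $u_t^k=\lim_m\lim_nu_{n,m}^k(t)$. By (2.7), these limits exist in $H$ for every $t$.

**Lemma 4.1.** *There is $c_1>0$ with the following property. For each $l\in S_N$ there is $\eta^l\in L^2(Q;\ell^2)$, of norm at most $C$, such that for all $k\in S_N$ and $0\le s\le t\le T$, the difference $w=u^k-u^l$ satisfies*

$$
\|w_t\|^2+c_1\|\nabla w\|^q_{L^p((s,t)\times D)}\le\|w_s\|^2+\int_s^t\big[\lambda\|w\|^2+2(w,\eta^l\cdot(k-l))\big].\tag{4.1}
$$

*Here $\lambda$ is the function associated with $k$.*

**Proof.** For the penalized solutions, write
$$h(u_{n,m}^k)\cdot k-h(u_{n,m}^l)\cdot l=\hat h\cdot k+h(u_{n,m}^l)\cdot(k-l).$$
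Apply (2.5) and (2.3), and discard the penalty terms by monotonicity. Then use (2.2) and (2.7). This gives (4.1) for $w_{n,m}=u_{n,m}^k-u_{n,m}^l$, with $h(u_{n,m}^l)$ in place of $\eta^l$.

The functions $h(u_{n,m}^l)$ are bounded in $L^2(Q;\ell^2)$. Take weak limits along subsequences, first in $n$ and then in $m$, and call the result $\eta^l$. It does not depend on $k$. In each of the two limits, the product of the difference of solutions with $k-l$ converges strongly in $L^2(Q;\ell^2)$, by dominated convergence in time. The right side of the inequality therefore converges, and the left side is lower semicontinuous. ∎

The next selection principle replaces the usual compact embedding. It combines Helly's theorem with a polarization argument like the one in Opial's lemma.

**Lemma 4.2.** *Let $w^i:[0,T]\to H$, $i\ge0$, be uniformly bounded, with $w^0=0$. Suppose that the total variations of the functions $t\mapsto\|w_t^i-w_t^j\|^2$ are bounded uniformly in $i,j$. Then there is a subsequence along which $w^i_t$ converges weakly in $H$ for every $t$.*

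**Proof.** We have
$$2(w_t^i,w_t^j)=\|w_t^i\|^2+\|w_t^j\|^2-\|w_t^i-w_t^j\|^2.$$
These functions are thus uniformly bounded and have uniformly bounded variation. Helly's theorem and a diagonal argument give a subsequence in $i$ along which $(w_t^i,w_t^j)$ converges for every $j$ and every $t$.

Fix $t$. The bounded sequence $w_t^i$ lies in the closed linear span of $\{w_t^j:j\ge0\}$, and its scalar products with all these vectors converge. It therefore converges weakly. ∎

**Theorem 4.1.** *Let Assumption 2.1 hold. If $k^i\rightharpoonup k$ in $K$, then $\|u^{k^i}-u^k\|_{\mathcal E}\to0$.*

**Proof.** Put $k^0=k$ and $w^i=u^{k^i}-u^k$. All the controls lie in one set $S_N$, so $\sup_{i,t}\|w^i_t\|\le C$. It suffices to show that every subsequence has a further subsequence tending to zero.

Apply (4.1) to the pair $(k^i,k^j)$. The function $\psi(t)=\|w_t^i-w_t^j\|^2$ satisfies
$$\psi(t)-\psi(s)\le\int_s^t\beta,\qquad\beta=C\big(1+|k^i|^2+\|\eta^{k^j}\|\,|k^i-k^j|\big),$$
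and $\int_0^T\beta\le C$. Thus $\psi-\int_0^\cdot\beta$ is nonincreasing and uniformly bounded. The variation of $\psi$ is therefore bounded uniformly in $i,j$. By Lemma 4.2, we may assume that $w_t^i$ converges weakly for every $t$.

Define
$$b_t^i=\int_Dw_t^i(x)\,\eta_t^k(x)\,dx\in\ell^2.$$
For a.e. $t$, the operator $y\mapsto\int_Dy\,\eta_t^k$ from $H$ to $\ell^2$ is Hilbert–Schmidt, hence compact. So $b_t^i$ converges in $\ell^2$ to some $b_t$. Since $|b_t^i|\le C\|\eta_t^k\|$, we get $b^i\to b$ in $K$. Consequently,

$$
\epsilon_i:=\sup_t\Big|\int_0^tb^i\cdot(k^i-k)\Big|\le C\|b^i-b\|_K+\sup_t\big|\langle b1_{[0,t]},k^i-k\rangle_K\big|\longrightarrow0.
$$

The last supremum tends to zero because $\{b1_{[0,t]}:0\le t\le T\}$ is compact in $K$.

Finally, apply (4.1) to $(k^i,k)$ with $s=0$. Since $w^i_0=0$, Gronwall's lemma gives
$$\sup_t\|w_t^i\|^2+\|\nabla w^i\|_{L^p(Q)}^q\le C\epsilon_i\to0.\qquad∎$$

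## 5. Large deviations

For $\phi\in\mathcal E$, define
$$I(\phi)=\inf\big\{\tfrac12\|k\|_K^2:\ k\in K,\ u^k=\phi\big\},\qquad\inf\emptyset=\infty.$$

**Theorem 5.1.** *Let Assumption 2.1 hold.*

(a) *The function $I$ is a rate function, and $U^\varepsilon$ satisfies the LDP on $\mathcal E$ with rate function $I$.*

(b) *For every $s>0$ there is a constant $C_s$, depending only on $s,p,T,c,\theta,\|\kappa\|_{L^1}$ and $r$, such that for all $0<\varepsilon\le\varepsilon_0$,*

$$P\big(\operatorname{dist}_{\mathcal E}(U^\varepsilon,\{I\le s\})\ge C_s\varepsilon^{1/q}\big)\le e^{-s/\varepsilon},\tag{5.1}$$

$$P\big(\|U^\varepsilon-\phi\|_{\mathcal E}<C_s\varepsilon^{1/q}\big)\ge\tfrac14e^{-I(\phi)/\varepsilon}\qquad\text{whenever }I(\phi)\le s.\tag{5.2}$$

**Proof.** Put $\Gamma(k)=u^k$. By Theorem 4.1 and the weak compactness of balls in $K$, the infimum defining $I$ is attained whenever it is finite. Moreover, $\{I\le s\}=\Gamma(S_{2s})$, and this set is compact. For each $\phi$, the variable $\|U^\varepsilon-\phi\|_{\mathcal E}$ is measurable, because the norm is lower semicontinuous on $L^2(Q)$.

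We claim that

$$E^k\|U^\varepsilon-u^k\|_{\mathcal E}\le C\varepsilon^{1/q}\qquad\text{for all }k\in\tilde S_{2s},\tag{5.3}$$

where $E^k$ is expectation under $P^k$, and $u^k$ is evaluated path by path.

Let $U_{n,m}$ be the penalized solution with noise intensity $\varepsilon$ and zero control. Under $P^k$, it solves the penalized equation with control $k$ and driving noise $B^k$. Lemma 2.1 gives
$$E^k\Big[\sup_t\|U_{n,m}(t)\|^2+\|\nabla U_{n,m}\|_{L^p(Q)}^p+\|h(U_{n,m})\|_{L^2(Q)}^2\Big]\le C.\tag{5.4}$$
The same bound holds pathwise for $u_{n,m}^k$. By the penalized form of (4.1) and Gronwall's lemma, $u_{n,m}^k(t)$ is a continuous function of $k1_{[0,t]}\in K$. The process $u_{n,m}^k$ is therefore adapted.

Put $w=U_{n,m}-u_{n,m}^k$. By (2.5), (2.3) and the monotonicity of the penalty,

$$
\begin{aligned}
d\|w\|^2+\theta\Big(\int_D\Psi(\nabla U_{n,m},\nabla u_{n,m}^k)\Big)dt\le{}&\big[\lambda\|w\|^2+\varepsilon\|h(U_{n,m})\|^2\big]dt\\
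&+2\sqrt\varepsilon\,\big(w,h(U_{n,m})\,dB^k\big).
\end{aligned}
$$

Since $\int_0^T\lambda\le C$, we can apply Gronwall's lemma pathwise. The Burkholder–Davis–Gundy inequality and (5.4) then give
$$E^k\Big[\sup_t\|w_t\|^2+\int_Q\Psi\Big]\le C\varepsilon+C\sqrt\varepsilon\,\Big(E^k\sup_t\|w_t\|^2\Big)^{1/2}.$$
The left side is therefore at most $C\varepsilon$. Applying (2.2) on $\Omega\times Q$, we obtain
$$E^k\|w\|_{\mathcal E}\le C(\varepsilon^{1/2}+\varepsilon^{1/q})\le C\varepsilon^{1/q},$$
uniformly in $n,m$. The limits (2.9) hold in $L^2(Q)$ almost surely under $P$, and hence under $P^k$. Two applications of Fatou's lemma prove (5.3).

By Markov's inequality, (3.1) holds with $\delta=4C\varepsilon^{1/q}$. Theorem 3.1 now gives (b).

It remains to deduce the bounds in (a). If $O$ is open and $\phi\in O$ has $I(\phi)<\infty$, the ball in (5.2) lies in $O$ for small $\varepsilon$. This gives the lower bound. If $A$ is closed and $0<s<\inf_AI$, then $A$ is at positive distance from the compact set $\{I\le s\}$. By (5.1), $P^*(U^\varepsilon\in A)\le e^{-s/\varepsilon}$ for small $\varepsilon$. Letting $s\uparrow\inf_AI$ gives the upper bound, which is trivial when $\inf_AI=0$. ∎

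**Remark 5.1.** Suppose that the paths of $U^\varepsilon$ lie in the closed separable subspace $C([0,T];H)\cap L^p(0,T;V)$. By (5.2), $I=\infty$ outside this subspace, so the LDP holds there in the usual sense. With Remark 2.1 and Theorem 2.1(c), this recovers [MSZ, Theorem 5.1].

**Remark 5.2.** For one obstacle, Theorem 2.1(b) shows that condition (iii) cannot be weakened: without it there is no finite-energy solution. For $p=2$, the order $\sqrt\varepsilon$ of the radius in (5.2) is also optimal. Indeed, for the heat equation with nonzero additive noise and no obstacle, $U^\varepsilon-u^0=\sqrt\varepsilon Z$ for a fixed nonzero Gaussian process $Z$. Thus (5.2) fails at $\phi=u^0$ for any radius $o(\sqrt\varepsilon)$.
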